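\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{againseven}{Theorem~\ref{thm-seven}}
\newtheorem*{againtheta}{Theorem~\ref{thm-theta}}
\newtheorem*{againring}{Theorem~\ref{thm-ring}}
\newcommand{\claim}[1]{\begin{quote}\em #1\end{quote}}

\begin{document}

\title{The class of $(P_7,C_4,C_5)$-free graphs: a short proof of the decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\em $(P_7,C_4,C_5)$-free} if it has no induced seven-vertex path and no induced cycle of length four or five. Cameron, Huang, Penev, and Sivaraman determined all such graphs that have no clique-cutset. We give a short proof of their theorem, in both directions, that relies on no earlier result. We first show that every hole in such a graph is dominating. The whole graph is then read off from the neighborhoods of a 7-hole, of two vertices, or of a 6-hole.
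\end{abstract}

\section{Introduction}

Graphs are assumed throughout to be finite, simple, and nonnull. We write $P_n$ and $C_n$ for the path and the cycle with $n$ vertices. A graph is {\em $(H_1,\dots,H_k)$-free} if it has no induced copy of any $H_i$. A {\em hole} is an induced cycle of length at least four, and a {\em clique-cutset} is a clique, possibly empty, whose deletion leaves a disconnected graph.

Cameron, Huang, Penev, and Sivaraman~\cite{CHPS} characterized the $(P_7,C_4,C_5)$-free graphs with no clique-cutset (Theorem~\ref{thm-main} below). From this they derived polynomial-time algorithms for coloring, maximum weight stable set, and maximum weight clique, and the bound $\chi\leq\frac32\omega$ on the chromatic number in terms of the clique number. Huang~\cite{Huang} used the characterization to obtain the optimal bound $\chi\leq\lceil\frac{11}{9}\omega\rceil$. We know of no proof of the characterization other than the original one. The structure theorem for graphs whose holes all have the same length~\cite{Cook} requires that length to be at least seven, and the recent papers~\cite{HZC,Penev} exclude $C_6$ in place of $C_5$.

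The original proof has three cases.\footnote{Our comparisons refer to the arXiv version of~\cite{CHPS}.} Two are handled by taking a maximal subgraph of a prescribed kind and classifying the ways in which other vertices attach to it. The third rests on the decomposition theorem of Boncompagni, Penev, and Vu\v{s}kovi\'c~\cite{BPV} for graphs with no three-path-configuration and no proper wheel.

We keep the three cases, but need neither the maximal subgraphs nor the theorem of~\cite{BPV}. Our starting point is that every hole is dominating (Lemma~\ref{lemma-trace}). If there is a 7-hole, then a single rule sorts all the vertices into the seven cliques of a ``bracelet.'' The rule can be made to work unless the graph contains the square of $C_{11}$, and the cyclic symmetry of that graph settles the exception by counting. If there is no 7-hole but there is an induced theta, then its two ends dominate the graph, and the edges between their neighborhoods display a ``lantern.'' Otherwise, one exchange argument on a 6-hole shows that the graph is a ``ring.''

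Several ingredients are borrowed. The list of possible neighborhoods on a 7-hole is from~\cite{CHPS}. So, in essence, are Lemmas~\ref{lemma-bracelet} and~\ref{lemma-ring}, which we prove again, and a number of the particular paths and holes used below. The clique-cutset argument in Lemma~\ref{lemma-trace} adapts one that is applied in~\cite{CHPS} to a specially chosen 7-hole, after the structure of its neighborhood has been found. Brandst\"adt and Ho\`ang~\cite{BH} proved the analogous domination statement for 5-holes in $(P_6,C_4)$-free graphs. Rings, and the device of building one from the twins of the vertices of an extremal hole, come from~\cite{BPV}.

\section{Terminology and notation}

We write $u\sim v$ if $u$ and $v$ are adjacent; {\em nonadjacent} vertices are understood to be distinct. For a vertex or a set of vertices $Q$, $N(Q)$ consists of the vertices outside $Q$ with a neighbor in $Q$, and $N[Q]$ consists of these together with $Q$. A vertex or set $Q$ is {\em dominating} in $G$ if $N[Q]=V(G)$. Two disjoint sets are {\em complete} to each other if all edges between them are present, and {\em anticomplete} if none is. We identify components with their vertex sets. The {\em anticomponents} of $G$ are the subgraphs of $G$ induced by the components of its complement; those with more than one vertex are {\em nontrivial}.

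A {\em $k$-hole} is a hole of length $k$. An {\em arc} of a hole is a nonempty set of consecutive vertices. The {\em trace} of a vertex $v$ on an induced subgraph $H$ is $N[v]\cap V(H)$; we allow $v\in V(H)$. A {\em chain} is a set of vertices whose closed neighborhoods are pairwise nested. Every chain is a clique.

We record five standard facts about a graph $G$.
\begin{enumerate}[(F1)]
\item If $G$ is $C_4$-free, then the common neighbors of two nonadjacent vertices form a clique.
\item If $G$ is $C_4$-free, then two adjacent vertices outside a clique $K$ have nested neighborhoods in $K$.
\item A chain contains at most one vertex of any hole, and at most one interior vertex of any induced path.
\item If $G$ has no clique-cutset, and $Q$ is nonempty and not dominating, then $N(Q)$ contains two nonadjacent vertices.
\item If an induced subgraph $H$ has no clique-cutset, and every vertex outside $H$ has two nonadjacent neighbors in $H$, then $G$ has no clique-cutset. (After a clique is deleted, every remaining vertex outside $H$ still has a neighbor in $H$.)
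\end{enumerate}

\section{The decomposition theorem for $(P_7,C_4,C_5)$-free graphs}

Here is the theorem of~\cite{CHPS}. The five families in it are defined directly afterwards.

\begin{theorem}\label{thm-main}
For every graph $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is $(P_7,C_4,C_5)$-free and has no clique-cutset;
\item $G$ is complete, or $G$ has a unique nontrivial anticomponent, which is a 7-bracelet, a thickened emerald, a lantern, a 6-wreath, or a 6-crown.
\end{enumerate}
\end{theorem}

A {\em 7-bracelet} is a graph with a vertex partition into nonempty cliques $A_i$ ($i\in\mathbb Z_7$) such that for every $i$:\footnote{This is the definition in~\cite{CHPS} with $i^*=0$. Axiom (I) there is (B1), axioms (III)--(V) amount to (B2), and axiom (II) amounts to (B3) and (B4).}
\begin{enumerate}[(B1)]
\item $A_i$ is complete to $A_{i+1}$ and anticomplete to $A_{i+3}$;
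\item $A_{i-1}$ is anticomplete to $A_{i+1}$, unless $i\in\{6,0,1\}$;
\item no vertex of $A_i$ has neighbors in both $A_{i-2}$ and $A_{i+2}$, and some vertex of $A_i$ has nonneighbors in both;
\item $A_i\cap N(A_{i-2})$ and $A_i\cap N(A_{i+2})$ are chains.
\end{enumerate}

The {\em emerald} is the square of $C_{11}$: its vertex set is $\mathbb Z_{11}$, and $j$ is adjacent to $j\pm1$ and $j\pm2$. A {\em thickened emerald} is a graph with a vertex partition into nonempty cliques $E_j$ ($j\in\mathbb Z_{11}$), where distinct $E_j,E_k$ are complete to each other if $jk$ is an edge of the emerald, and anticomplete otherwise.\footnote{In the notation of~\cite{CHPS} with $i^*=0$, the cliques $E_0,\dots,E_{10}$ are $C$, $A_3$, $A_2^*$, $A_2^-$, $A_1$, $A_0^+$, $A_0^-$, $A_6$, $A_5^+$, $A_5^*$, $A_4$. This is the order of the circular-arc representation given there.}

A {\em lantern} is a graph with a vertex partition into nonempty cliques $A$, $B_1,\dots,B_r$, $C_1,\dots,C_r$, $D$, where $r\geq3$, such that:
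\begin{itemize}
\item $A$ is complete to every $B_i$, and $D$ is complete to every $C_i$;
\item $B_1$ and $C_1$ are chains, and each contains a vertex complete to the other;
\item $B_i$ is complete to $C_i$ for $i\geq2$;
\item there are no edges between any other two parts.
\end{itemize}
When all parts are singletons, this graph is called $\Theta_3^r$. It consists of $r$ three-edge paths joining two vertices, its {\em ends}.

A {\em 6-ring} is a graph with a vertex partition into nonempty chains $X_i$ ($i\in\mathbb Z_6$) such that the largest closed neighborhood of a vertex of $X_i$ is $X_{i-1}\cup X_i\cup X_{i+1}$. Let $D_i$ be the set of vertices of $X_i$ that are not complete to $X_{i-1}\cup X_{i+1}$. A {\em 6-wreath} is a 6-ring whose parts can be indexed so that $X_i$ is complete to $X_{i+1}$ for $i=0,2,4$. A {\em 6-crown} is a 6-ring whose parts can be indexed so that $D_1,D_2,D_3$ are nonempty, $D_4,D_5$ are empty, and $D_0,\dots,D_5$ are pairwise anticomplete.\footnote{The cliques called $C_i$ in the definition of a 6-crown in~\cite{CHPS} are the sets $X_i\setminus D_i$, and again $i^*=0$.}

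No graph in these families has a dominating vertex, since every part is anticomplete to some other part. Call a graph {\em reduced} if it is $(P_7,C_4,C_5)$-free and has neither a clique-cutset nor a dominating vertex. We obtain Theorem~\ref{thm-main} from the next three theorems, each of which is proved in its own subsection.

\begin{theorem}\label{thm-seven}
A graph is reduced and contains a 7-hole if and only if it is a 7-bracelet or a thickened emerald.
\end{theorem}

\begin{theorem}\label{thm-theta}
A graph is reduced, is $C_7$-free, and contains an induced $\Theta_3^3$ if and only if it is a lantern.
\end{theorem}

\begin{theorem}\label{thm-ring}
A graph is reduced and $(C_7,\Theta_3^3)$-free if and only if it is a 6-wreath or a 6-crown.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}, assuming Theorems~\ref{thm-seven}--\ref{thm-ring}]
We may assume that $G$ is not complete. Let $U$ be its set of dominating vertices. The graph $G'=G\setminus U$ has no dominating vertex, and its vertices are those of the nontrivial anticomponents of $G$. No induced $P_7$, $C_4$, or $C_5$ meets $U$, and the clique-cutsets of $G$ are the sets $K\cup U$ with $K$ a clique-cutset of $G'$. So (i) holds if and only if $G'$ is reduced, that is, if and only if $G'$ belongs to one of the five families. In that case there is only one nontrivial anticomponent, since two would yield a 4-hole.
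\end{proof}

Two lemmas serve all three cases. Call a walk $v_1,\dots,v_k$ {\em straight} if $v_{i-1}$ and $v_{i+1}$ are distinct and nonadjacent whenever $1<i<k$.

\begin{lemma}\label{lemma-walk}
Let $v_1,\dots,v_k$ be a straight walk in a $(P_7,C_4,C_5)$-free graph. If $k\leq5$, then the walk is an induced path. If $k=7$, $v_1\not\sim v_6$, and $v_2\not\sim v_7$, then $v_1,\dots,v_7,v_1$ is a 7-hole.
\end{lemma}
\begin{proof}
The case $k\leq3$ is clear. Suppose that $k\geq4$ and that $v_1,\dots,v_{k-1}$ and $v_2,\dots,v_k$ are induced paths. Then $v_1\neq v_k$, since only $v_1$ is adjacent to $v_2$, and so the walk induces $P_k$ or $C_k$. Apply this to the subwalks with four, five, six, and seven vertices in turn.
\end{proof}

\begin{lemma}\label{lemma-trace}
In a reduced graph $G$, every hole $H$ is dominating and has length six or seven. If the length is six, then every trace on $H$ is $V(H)$ or an arc with at most three vertices. If it is seven, then every trace on $H$ is an arc with three or four vertices.
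\end{lemma}
\begin{proof}
The length $k$ of $H$ is six or seven, because longer holes contain $P_7$. Let $v\notin V(H)$ have both a neighbor and a nonneighbor in $H$. Each component of $H\setminus N(v)$ has at least three vertices, for otherwise it forms a 4- or 5-hole with $v$ and the two vertices of $H$ next to it. Two components would force $k\geq8$. So the trace of $v$ is an arc with $t\leq k-3$ vertices. By stepping from $v$ to an end of this arc and then following $H$ away from the arc, we see that
\begin{equation}\tag{$*$}
\text{$v$ is an end of an induced $P_5$ in $G[V(H)\cup\{v\}]$, and of a $P_k$ if $t\leq2$.}
\end{equation}
In particular, $t\geq3$ when $k=7$.

Suppose that $H$ is not dominating, and let $Q$ be a component of $G\setminus N[V(H)]$. Let $v\in N(Q)$ have a nonneighbor in $H$. The paths in $(*)$ cannot be prolonged into $Q$ to give an induced $P_7$. Hence $v$ has at least three neighbors in $H$, and, since $Q$ is connected, $v$ is complete to $Q$.

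By (F4), there are nonadjacent $v,v'\in N(Q)$. Each has two nonadjacent neighbors in $H$, so by (F1) neither is complete to $V(H)$. Thus both are complete to $Q$. Their traces are arcs with at least three vertices and $k\leq7$, so these arcs meet or are joined by an edge. Hence an induced path of length two or three with interior in $H$ joins $v$ to $v'$. With a vertex of $Q$ it forms a 4- or 5-hole, a contradiction. So $H$ is dominating.

Finally, if $k=7$, then every vertex has two nonadjacent neighbors in $H$. By (F1), a vertex complete to $V(H)$ would be dominating, so there is none.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-seven}}

\begin{lemma}\label{lemma-seven-easy}
Every 7-bracelet and every thickened emerald is reduced and contains a 7-hole.
\end{lemma}
\begin{proof}
The indices of the parts met by a stable set are at cyclic distance at least two in $\mathbb Z_7$, or at least three in $\mathbb Z_{11}$. So there is no stable set of size four, and hence no induced $P_7$.

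In a thickened emerald, one vertex from each of $E_0,E_2,E_3,E_5,E_6,E_8,E_9$ gives a 7-hole to which (F5) applies. Any hole meets each $E_j$ at most once by (F3). As any three consecutive parts form a clique, the hole travels around $\mathbb Z_{11}$ without changing direction. Its steps have size at most two, so its length is at least six.

In a 7-bracelet, use (B3) to choose $x_i\in A_i$ with $x_0\not\sim x_2$, $x_0\not\sim x_5$, and $x_1\not\sim x_6$. These vertices form a 7-hole to which (F5) applies. Now let $H$ be any hole. For $i\neq0$, the set $A_i$ is a chain by (B2) and (B4), so $H$ meets it at most once. Suppose that $H$ avoids $A_3\cup A_4$. Then it avoids $A_2$, since a vertex of $H$ there would have both its neighbors in the clique $A_0\cup A_1$. For the same reason it avoids $A_5$, and then $A_1$. This leaves only the clique $A_6\cup A_0$, which is impossible. So $H$ meets $A_3\cup A_4$. Since $N(A_3)=A_2\cup A_4$ and $N(A_4)=A_3\cup A_5$, it has a vertex in $A_2$ and a vertex in $A_5$. By (B1)--(B3), these are nonadjacent and have no common neighbor. So $H$ has length at least six.
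\end{proof}

We shall twice use the fact that a subset of $\mathbb Z_7$ in which no two elements differ by $3$ lies in a translate of $\{6,0,1\}$. Indeed, these translates are the maximal stable sets of the cycle $0,3,6,2,5,1,4,0$.

\begin{lemma}\label{lemma-bracelet}
Let $x_0,\dots,x_6,x_0$ be a hole in a reduced graph $G$. If $V(G)$ has a partition into cliques $A_i\ni x_i$ that satisfies {\em (B1)}, then $G$ is a 7-bracelet.
\end{lemma}
\begin{proof}
Let $a_i$ stand for a vertex of $A_i$. A walk $a_4,a_5,a_0,a_2,a_3$ or $a_6,a_1,a_2,a_4,a_5$ would be straight and have adjacent ends. By Lemma~\ref{lemma-walk}, there is no walk of either form, even after rotating the indices. The absence of the first gives the first half of (B3), and $x_i$ gives the second half. The absence of the second shows that no two indices $i$ for which there is an edge between $A_{i-1}$ and $A_{i+1}$ differ by $3$. So (B2) holds after a rotation. Finally, (B4) follows from (B1), (B3), and (F2).
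\end{proof}

\begin{lemma}\label{lemma-emerald}
A reduced graph that contains an induced emerald is a thickened emerald.
\end{lemma}
\begin{proof}
Let $E$ be any induced emerald, labeled by $\mathbb Z_{11}$. We first show that the trace $S$ on $E$ of a vertex $v$ consists of five consecutive elements. We may assume that $v\notin V(E)$. Consider the 7-holes
\[0,2,3,5,6,8,9,0\qquad\text{and}\qquad 0,2,3,5,7,8,10,0.\]
The eleven translates of the first cover each vertex of $E$ seven times, and by Lemma~\ref{lemma-trace} each contains at least three elements of $S$. So $7|S|\geq33$, and $|S|\geq5$. If $0,5\in S$, then by the same lemma $v$ has trace $\{0,2,3,5\}$ on both holes, and $v,5,7,9,0,v$ is a 5-hole. By symmetry, no two elements of $S$ differ by $5$. Thus $S$ is a stable set of size at least five in the 11-cycle $0,5,10,4,\dots$, and so $S=\{j,j-1,\dots,j-4\}$ for some $j$.

Let $E_j$ be the set of vertices with trace $\{j-2,\dots,j+2\}$ on $E$, and take distinct $u\in E_j$ and $v\in E_k$. Replacing the vertex $j$ by $u$ gives an induced emerald. The trace of $v$ on it also has five elements, so $u\in N[v]$ if and only if $j\in N[v]$. Thus $u\sim v$ exactly when $j-k\in\{0,\pm1,\pm2\}$.
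\end{proof}

\begin{againseven}
A graph is reduced and contains a 7-hole if and only if it is a 7-bracelet or a thickened emerald.
\end{againseven}
\begin{proof}
Lemma~\ref{lemma-seven-easy} gives one direction. For the other, let $x_0,\dots,x_6,x_0$ be a hole in a reduced graph $G$. Let $T_i$ be the set of vertices with trace $\{x_{i-1},x_i,x_{i+1}\}$, and $F_i$ the set of those with trace $\{x_{i-1},x_i,x_{i+1},x_{i+2}\}$. By Lemma~\ref{lemma-trace}, these sets partition $V(G)$. By (F1), $W_i=F_{i-1}\cup T_i\cup F_i$ is a clique.

\claim{(1) For all $i\in\mathbb Z_7$:
\begin{enumerate}[(a)]
\item $T_i$ is complete to $T_{i+1}$;
\item $W_i$ is anticomplete to $W_{i+3}$;
\item each vertex of $F_i$ is complete to $T_{i-1}$ or to $T_{i+2}$;
\item one of $F_i,F_{i+3}$ is empty.
\end{enumerate}}
\begin{proof}[Proof of (1)]
Take $i=0$. (a) If $u\in T_0$ and $v\in T_1$ are nonadjacent, then $v,x_2,\dots,x_6,u$ is an induced $P_7$.

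(b) Suppose that $u\in W_0$ and $v\in W_3$ are adjacent. If both are adjacent to $x_5$, then $u\in F_6$, $v\in F_3$, and $u,x_1,x_2,v,u$ is a 4-hole. Otherwise the cycle $u,v,x_4,x_5,x_6,u$ has at most one chord, and so yields a 4- or 5-hole.

(c) If $f\in F_0$ has nonneighbors $t\in T_2$ and $t'\in T_6$, then by (b), $f,x_1,t,x_3,x_4,x_5,t'$ is an induced $P_7$.

(d) If $f\in F_0$ and $f'\in F_3$, then by (b), $f,x_2,f',x_5,x_6,f$ is a 5-hole.
\end{proof}

By (1d), we may rotate the indices so that $F_i=\emptyset$ for $i\notin\{6,0,1\}$.

\claim{(2) If $F_6$ is complete to $T_5$, or $F_1$ is complete to $T_3$, then $G$ is a 7-bracelet.}
\begin{proof}[Proof of (2)]
The reflection $x_i\mapsto x_{1-i}$ exchanges the two hypotheses, so assume the first. Put $T_i$ into $A_i$. Put a vertex of $F_i$ into $A_i$ if it is complete to $T_{i-1}$, and into $A_{i+1}$ otherwise. Then $x_i\in A_i\subseteq W_i$. By (1b) and Lemma~\ref{lemma-bracelet}, it suffices to show that any $u\in A_i$ and $v\in A_{i+1}$ are adjacent.

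If one of them is in $F_i$, then both lie in $W_i$ or both lie in $W_{i+1}$. So assume that $u\in F_{i-1}\cup T_i$ and $v\in T_{i+1}\cup F_{i+1}$. If $u\in T_i$, then $u\sim v$ by (1a) or by the rule that placed $v$. If $u\in F_{i-1}$, then $u$ is not complete to $T_{i-2}$, and so $i-1\neq6$ by hypothesis. Hence $i-1\in\{0,1\}$ and $F_{i+1}=\emptyset$. Thus $v\in T_{i+1}$, and $u\sim v$ by (1c).
\end{proof}

We may therefore choose nonadjacent $f\in F_6$, $t\in T_5$, and nonadjacent $f'\in F_1$, $t'\in T_3$. By (1b), none of $ff',ft',f't$ is an edge. The walk $t,x_5,f,x_0,f',x_3,t'$ is straight, so $t\sim t'$ by Lemma~\ref{lemma-walk}. Now
\[x_4,\ t,\ x_5,\ x_6,\ f,\ x_0,\ x_1,\ f',\ x_2,\ x_3,\ t',\]
labeled $0,\dots,10$ in this order, induce the emerald, and Lemma~\ref{lemma-emerald} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-theta}}

\begin{lemma}\label{lemma-lantern}
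Every lantern is reduced, is $C_7$-free, and contains an induced $\Theta_3^3$.
\end{lemma}
\begin{proof}
Every part is a chain. Taking from each part a vertex with the largest closed neighborhood gives an induced $\Theta_3^r$, to which (F5) applies. By (F3), a hole projects to a cycle of $\Theta_3^r$ of the same length, so it has length six.

Suppose that $P$ is an induced $P_7$. A vertex of $A$ and a vertex of $D$ together dominate the lantern, whereas no two vertices dominate $P$. So we may assume that $P$ avoids $D$. As $P$ is not covered by two cliques $B_i,C_i$, it meets $A$. It does so in a single vertex $a$, because the vertices of $A$ have equal closed neighborhoods. The at most two components of $P\setminus a$ lie in distinct sets $B_i\cup C_i$, and each has just one vertex in its $B_i$. Such a component has at most three vertices if $i=1$, and at most two otherwise. So $|V(P)|\leq6$, a contradiction.
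\end{proof}

\begin{againtheta}
A graph is reduced, is $C_7$-free, and contains an induced $\Theta_3^3$ if and only if it is a lantern.
\end{againtheta}
\begin{proof}
Lemma~\ref{lemma-lantern} gives one direction. For the other, let $G$ be reduced and $C_7$-free, and let $a,d$ be the ends of an induced $\Theta_3^3$. Any two of its three paths form a hole. By Lemma~\ref{lemma-trace}, a vertex outside $N[a]\cup N[d]$ would have neighbors on exactly one path of each of the three pairs, which is impossible. So $V(G)$ is partitioned into
\[U=N(a)\cap N(d),\qquad L=N[a]\setminus U,\qquad R=N[d]\setminus U.\]
Set $B=L\cap N(R)$, $C=R\cap N(L)$, $A=L\setminus B$, and $D=R\setminus C$. Then $a\in A$ and $d\in D$.

\claim{(1) Let $bc,b'c'$ be edges with $b,b'\in B$ and $c,c'\in C$. If $b,b'$ are nonadjacent, or $c,c'$ are, then $a,b,c,d,c',b',a$ is a hole.}
\begin{proof}[Proof of (1)]
By symmetry, assume that $b,b'$ are nonadjacent. The walk $c,b,a,b',c'$ is straight, so it is an induced path, and $d$ is adjacent to just its ends.
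\end{proof}

\claim{(2) The components $B_1,\dots,B_r$ of $G[B]$ are cliques.}
\begin{proof}[Proof of (2)]
Suppose that $b,u,b'$ is an induced path in $G[B]$, and let $c,v,c'\in C$ be neighbors of $b,u,b'$, respectively. Lemma~\ref{lemma-trace}, applied to the hole in (1), shows that $u$ has trace $\{b,a,b'\}$ on it. In particular, $v\notin\{c,c'\}$. As $u$ is adjacent to $b$ and $b'$, (1) shows that $v$ is adjacent to $c$ and $c'$, and so the trace of $v$ is $\{c,d,c'\}$. Now $b,u,v,c,b$ is a 4-hole.
\end{proof}

The $\Theta_3^3$ shows that $r\geq3$. By (1) and (2), the sets $C_i=N(B_i)\cap C$ partition $C$ into pairwise anticomplete cliques. Every vertex of $B\cup C$ lies on a hole as in (1), in which $a$ and $d$ are opposite. So $U$ is complete to $B\cup C$ by Lemma~\ref{lemma-trace}. From here on, $b_i$ denotes a vertex of $B_i$, and $c_i$ a neighbor of $b_i$ in $C_i$.

\claim{(3) $A$ is complete to $B$, and $D$ is complete to $C$.}
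\begin{proof}[Proof of (3)]
By symmetry, we need only treat $A$. Let $A'$ be the set of vertices of $A$ that are complete to $B$. By (F1), $A'\cup U\cup B_i$ is a clique for each $i$.

Suppose that $v\in A$ has neighbors $b_i,b_j$ with $i\neq j$. If it had a nonneighbor $b_k$ with $k\notin\{i,j\}$, then $b_i,v,b_j,c_j,d,c_k,b_k$ would be an induced $P_7$. So $v$ is complete to every such $B_k$. Since $r\geq3$, we can repeat this with $k$ in place of $i$ or of $j$, and we find that $v\in A'$.

Suppose now that $G[A\setminus A']$ has a component $Q$. Then $N(Q)\subseteq A'\cup U\cup B$, so by (F4), $N(Q)$ contains some $b_i,b_j$ with $i\neq j$. By the previous paragraph, a shortest path from $b_i$ to $b_j$ through $Q$ has at least two interior vertices. With $c_j,d,c_i$ it forms a hole of length at least seven, a contradiction.
\end{proof}

By (3) and (F1), $A\cup U$ and $D\cup U$ are cliques. So every vertex of $U$ is dominating, and $U=\emptyset$. By (F2), $B_i$ and $C_i$ are chains. Each vertex of either has a neighbor in the other, so each contains a vertex complete to the other.

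It remains to see that $B_i$ is complete to $C_i$ for all but at most one $i$. Otherwise, for some $i\neq j$, we can choose edges $b_ic_i$ and $b_jc_j$ such that $c_i$ has a nonneighbor $b_i'\in B_i$ and $c_j$ has a nonneighbor $b_j'\in B_j$. Then $b_i',b_i,c_i,d,c_j,b_j,b_j'$ is an induced $P_7$. Hence $G$ is a lantern.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-ring}}

\begin{lemma}\label{lemma-ring}
Every 6-ring is $(C_4,C_5,C_7,\Theta_3^3)$-free and has no clique-cutset. It is $P_7$-free if and only if it is a 6-wreath or a 6-crown.
\end{lemma}
\begin{proof}
Let $x_i$ and $y_i$ be vertices of $X_i$ with the largest and the smallest closed neighborhood, respectively. The $x_i$ form a hole to which (F5) applies. By (F3), every hole projects to a cycle of $C_6$ of the same length, so it has length six. Any two of the eight vertices of $\Theta_3^3$ lie on a common hole, so (F3) excludes $\Theta_3^3$ as well.

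Call an index $i$ {\em broken} if $X_i$ is not complete to $X_{i+1}$, or equivalently, if $y_i\not\sim y_{i+1}$. Note that $D_i\neq\emptyset$ if and only if $i-1$ or $i$ is broken.

A 6-wreath is covered by three cliques, so it is $P_7$-free. In a 6-crown, no two broken indices differ by $3$. Suppose that a 6-crown has an induced path $p_0,\dots,p_6$. By (F3), we may rotate and reflect the indices so that $p_i\in X_i$ for $1\leq i\leq5$. Then $p_0\in X_0\cup X_1$ and $p_6\in X_5\cup X_0$. They are not both in $X_0$, so by symmetry $p_0\in X_1$. Then $p_2\in D_2$ and $1$ is broken. So $4$ is not broken, which forces $p_6\in X_0$ and hence $p_1\in D_1$. But $D_1$ is anticomplete to $D_2$, a contradiction.

Conversely, consider a $P_7$-free 6-ring. No two broken indices differ by $3$: if $0$ and $3$ were broken, then $y_0,x_0,y_1,x_2,y_3,x_4,y_4$ would be an induced $P_7$. If no two broken indices are consecutive, then they all have the same parity, and the ring is a 6-wreath. Otherwise, after a rotation, the set of broken indices is $\{1,2\}$ or $\{0,1,2\}$. Then $D_1,D_2,D_3$ are nonempty and $D_4,D_5$ are empty.

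\claim{(1) If $i-1$ and $i$ are broken, then $N[u]=N[y_i]$ for all $u\in D_i$.}
\begin{proof}[Proof of (1)]
The vertex $u$ is nonadjacent to $y_{i-1}$ or to $y_{i+1}$, say the former. If some $z\in X_{i+1}$ were adjacent to $u$ but not to $y_i$, then $y_i,u,z,x_{i+2},x_{i+3},x_{i+4},y_{i-1}$ would be an induced $P_7$. So $u$ and $y_i$ have the same neighbors in $X_{i+1}$. In particular $u\not\sim y_{i+1}$, and the mirror image of this argument shows that they have the same neighbors in $X_{i-1}$.
\end{proof}

It remains to show that $D_i$ is anticomplete to $D_{i+1}$ when both are nonempty. In that case $i$ is broken, and so is $i-1$ or $i+1$; by reflection, assume that $i-1$ is. Let $v\in D_{i+1}$. If $i+1$ is broken, then $N[v]=N[y_{i+1}]$ by (1), and if not, then $v$ has a nonneighbor in $X_i$. Either way $v\not\sim y_i$, and so by (1), $v$ has no neighbor in $D_i$. Thus the ring is a 6-crown.
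\end{proof}

\begin{againring}
A graph is reduced and $(C_7,\Theta_3^3)$-free if and only if it is a 6-wreath or a 6-crown.
\end{againring}
\begin{proof}
By Lemma~\ref{lemma-ring}, it suffices to show that a reduced $(C_7,\Theta_3^3)$-free graph $G$ is a 6-ring. First, $G$ has a hole, by the classical argument for Dirac's theorem~\cite{Dirac}. Take a vertex $v$ and a component $Q$ of $G\setminus N[v]$. By (F4), $N(Q)$ contains two nonadjacent vertices, and a shortest path between them through $Q$ forms a hole with $v$.

For a hole $H$, let $X(H)$ be the set of vertices whose trace on $H$ has exactly three elements. Choose $H=x_0,\dots,x_5,x_0$ so that $X=X(H)$ is as large as possible. Let $X_i$ be the set of vertices with trace $\{x_{i-1},x_i,x_{i+1}\}$, let $U$ be the set of vertices complete to $V(H)$, and let $M=V(G)\setminus(X\cup U)$. By Lemma~\ref{lemma-trace}, the $X_i$ partition $X$, and each vertex of $M$ has at most two neighbors in $H$. By (F1), each $X_i\cup U$ is a clique. If $u\in X_0$ and $v\in X_j$ with $j\in\{2,3\}$, then the walk $v,x_{j+1},\dots,x_5,u$ is straight, and so $u\not\sim v$ by Lemma~\ref{lemma-walk}. Thus nonconsecutive sets $X_i$ are anticomplete.

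\claim{(1) For every $p\in M$, the set $N(p)\cap X$ is a clique.}
\begin{proof}[Proof of (1)]
Otherwise we may assume that $p$ has nonadjacent neighbors $s\in X_0$ and $t\in X_j$, with $j\in\{1,2,3\}$. If $j=1$, then (F1) shows that the trace of $p$ is $\{x_0,x_1\}$, and $s,p,t,x_2,\dots,x_5,s$ is a 7-hole. So $j\in\{2,3\}$, and we may take $s=x_0$ if $p\sim x_0$, and $t=x_j$ if $p\sim x_j$.

Replacing $x_0,x_j$ by $s,t$ turns $H$ into a hole $H'$, to which $p$ is not complete. By Lemma~\ref{lemma-trace}, $j=2$ and the trace of $p$ on $H'$ is $\{s,x_1,t\}$. Hence $p\in X(H')\setminus X$, and by the choice of $H$ there is some $q\in X\setminus X(H')$. Then either $q\in X_5\cup X_1$ and $q\not\sim s$, or $q\in X_1\cup X_3$ and $q\not\sim t$. By symmetry, assume the former. Then $s\neq x_0$, so $p\not\sim x_0$, and the walk
\[q,\ x_0,\ s,\ p,\ t,\ x_3,\ x_4\]
is straight. Since $q\not\sim x_3$ and $x_0\not\sim x_4$, Lemma~\ref{lemma-walk} gives a 7-hole, a contradiction.
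\end{proof}

\claim{(2) Adjacent vertices $p,p'\in M$ have the same neighbors in $X$.}
\begin{proof}[Proof of (2)]
Otherwise we may assume that some $s\in X_0$ is adjacent to $p$ but not to $p'$. By (1), $p$ is nonadjacent to $x_2,x_3,x_4$ and to one of $x_1,x_5$, say $x_1$. The walk $p',p,s,x_1,x_2,x_3,x_4$ is straight and $G$ is $C_7$-free, so $p'\sim x_3$ by Lemma~\ref{lemma-walk}. Then $p'\not\sim x_5$ by (1). Also $p\not\sim x_5$, since otherwise $p',p,x_5,x_4,x_3$ would be a straight walk with adjacent ends. Now $p',p,s,x_1,x_2$ and $p',p,s,x_5,x_4$ are straight, and so are induced paths. Hence $s,p,p',x_1,\dots,x_5$ induce a $\Theta_3^3$ with ends $s$ and $x_3$, a contradiction.
\end{proof}

If $G[M]$ had a component $Q$, then $N(Q)$ would be a clique by (1) and (2). It could not contain all of $V(H)$, and this contradicts (F4). So $M=\emptyset$. Every vertex of $U$ is now dominating, and so $V(G)=X$.

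Since $N[x_i]=X_{i-1}\cup X_i\cup X_{i+1}$, it only remains to show that each $X_i$ is a chain. Suppose that $u,v\in X_0$, $u'\in N[u]\setminus N[v]$, and $v'\in N[v]\setminus N[u]$. By (F2), we may assume that $u'\in X_1$ and $v'\in X_5$. Then $v',v,u,u',x_2,x_3,x_4,v'$ is a 7-hole, a contradiction. So $G$ is a 6-ring.
\end{proof}

\end{document}
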